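\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title[Joint kernels and classification of row isometries]
{Joint kernels, Wold decompositions, and a short classification of doubly $\Lambda$-commuting row isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A45; Secondary: 47A13, 47A15, 46L05}
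\keywords{Wold decomposition, $\Lambda$-commuting row isometries, wandering subspace, Cuntz algebra, twisted tensor algebra}

\begin{abstract}
The purpose of this note is to give a short, self-contained proof of Popescu's classification theorem. The theorem says that, up to unitary equivalence, the $k$-tuples of doubly $\Lambda$-commuting row isometries are parametrized by lists of $2^k$ unital representations, one for each twisted tensor algebra $\otimes_{j\in A^c}^{\Lambda}\cO_{n_j}$ with $A\subset\{1,\ldots,k\}$.

The underlying Wold decomposition is derived from one observation. If $A$ is a maximal set of rows whose adjoints have a nonzero joint kernel, then all the other rows act on that kernel as Cuntz row isometries. The argument needs neither the Wold theorem for a single row, nor induction on $k$, nor limits of projections. The irreducible $k$-tuples and the universal $C^*$-algebra are identified as corollaries.
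\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Joint kernels and Wold decompositions
\item[2.] Standard $k$-tuples with prescribed wandering data
\item[3.] Classification, irreducibility, and the universal $C^*$-algebra
\end{enumerate}

\quad References
}

\section*{Introduction}

Fix positive integers $k,n_1,\ldots,n_k$ and a system $\Lambda$ of unimodular constants $\lambda_{i,j}(s,t)$ with $\lambda_{j,i}(t,s)=\overline{\lambda_{i,j}(s,t)}$. Here $i\neq j$ lie in $\{1,\ldots,k\}$, $1\le s\le n_i$, and $1\le t\le n_j$. Let $V_i=[V_{i,1}\cdots V_{i,n_i}]$ be rows of bounded operators on a Hilbert space $\cK$. One calls $V=(V_1,\ldots,V_k)$ a $k$-tuple of {\it doubly $\Lambda$-commuting row isometries} when
\begin{equation}\label{rel}
V_{i,s}^*V_{i,t}=\delta_{st}I
\qquad\text{and}\qquad
V_{i,s}^*V_{j,t}=\overline{\lambda_{i,j}(s,t)}\,V_{j,t}V_{i,s}^*\quad (i\neq j)
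\end{equation}
for all admissible indices. The row $V_i$ is a {\it Cuntz row isometry} if, moreover, $\sum_s V_{i,s}V_{i,s}^*=I$.

For $C\subset\{1,\ldots,k\}$, the twisted tensor algebra $\otimes_{j\in C}^\Lambda\cO_{n_j}$ is the universal unital $C^*$-algebra of a family of Cuntz row isometries indexed by $C$ and subject to \eqref{rel}. A unital representation of it is therefore the same thing as a Hilbert space carrying such a family. For $C=\emptyset$ the algebra is $\CC$, and a representation is just a Hilbert space. The zero space is allowed throughout.

Popescu \cite[Theorems 3.1 and 3.2]{Po} attached to $V$ and to each $A\subset\{1,\ldots,k\}$ a representation of $\otimes_{j\in A^c}^\Lambda\cO_{n_j}$, the {\it $A$-wandering data} of $V$. He proved that these $2^k$ representations form a complete unitary invariant and can be prescribed arbitrarily. We reprove this theorem in full, with the same invariants and the same models (Theorem \ref{main}).

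When $n_1=\cdots=n_k=1$, the classification is due to de Jeu and Pinto \cite{DJP}. It was preceded by the decompositions of S\l oci\'nski \cite{Sl} and Sarkar \cite{S} in the untwisted case, and by Proskurin's description of the irreducible tuples \cite{Pr}. The main step is always a Wold decomposition into $2^k$ parts, and the usual starting point is the Wold theorem for one isometry or one row \cite{Po-iso}. In \cite{DJP} and \cite{Po}, the Wold projections of the individual rows are written as strong limits and shown to commute. Their products are then expanded in order to locate the wandering subspaces. Rakshit, Sarkar, and Suryawanshi \cite{RSS} gave a simpler argument for $n_1=\cdots=n_k=1$, by induction on $k$. At each step they apply the classical theorem inside the joint kernels and rearrange the resulting infinite sums and intersections. Decompositions for product systems of $C^*$-correspondences were obtained by Skalski and Zacharias \cite{SZ} and by Solel and Suryawanshi \cite{SS}. The latter authors show that the one-variable Wold summands of each coordinate reduce the other coordinates.

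In Section 1 we proceed in the opposite direction. The wandering subspaces are defined first, by the two properties they are supposed to have, and each of them generates a reducing subspace. It remains to see that nothing is left over. In a nonzero remainder, choose a maximal set $A$ of rows whose adjoints have a nonzero joint kernel. That kernel has the two defining properties, so it has already been counted. This finite choice (Lemma \ref{key}) takes the place of the one-variable theorem, the calculus of projections, and the induction. The two elementary facts about joint kernels that it uses appear, for single isometries, in \cite{S} and \cite[Section 3]{RSS}, where they serve the inductive step. Our contribution is to use them through maximality, together with the description of each wandering subspace as a largest subspace, which also settles uniqueness.

Section 2 treats the standard $k$-tuples of \cite{Po}. We check their relations by writing them as tensor products of shifts and diagonal unitaries. This Jordan--Wigner type device is known; see \cite{W}, \cite[Section 2]{RSS}, and, for two rows, \cite{KOPWY}. In Section 3 we deduce the classification. Two corollaries recover the description of the irreducible tuples and the universality of the standard shift. The results of \cite{Po} on polyballs, invariant subspaces, and dilations are separate from the classification and are not discussed here. No result of the papers just cited is assumed.

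\section{Joint kernels and Wold decompositions}

In this section we construct the wandering subspaces of a $k$-tuple $V$ satisfying \eqref{rel} and show that they generate $\cK$. Subspaces are closed. A subspace reduces a row, or a tuple, if it reduces each of its entries.

Let $\FF_{n_i}^+$ be the set of words in the letters $g_1^i,\ldots,g_{n_i}^i$, with empty word $g_0^i$. Put $V_{i,\gamma}:=V_{i,s_1}\cdots V_{i,s_m}$ for $\gamma=g^i_{s_1}\cdots g^i_{s_m}$, and $V_{i,g_0^i}:=I$. For a subspace $\cM\subset\cK$, write
$$
V_i\cM:=V_{i,1}\cM\oplus\cdots\oplus V_{i,n_i}\cM,
\qquad\text{and set}\qquad
\cN_i:=\cK\ominus V_i\cK=\bigcap_s\ker V_{i,s}^*.
$$
Since $V_i\cM$ is the image of $\cM^{n_i}$ under an isometry $\cK^{n_i}\to\cK$, the operation $\cM\mapsto V_i\cM$ preserves closed spans and intersections. We record three consequences of \eqref{rel}; the first goes back to \cite{JPS}.

\begin{enumerate}
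\item[(a)] {\it If $i\ne j$, then $V_{i,s}V_{j,t}=\lambda V_{j,t}V_{i,s}$ with $\lambda=\lambda_{i,j}(s,t)$.} The isometries $X=V_{i,s}V_{j,t}$ and $Y=V_{j,t}V_{i,s}$ satisfy $Y^*X=V_{i,s}^*(\lambda V_{i,s}V_{j,t}^*)V_{j,t}=\lambda I$. Hence $(X-\lambda Y)^*(X-\lambda Y)=0$.

\item[(b)] {\it If $i\neq j$, then $\cN_i$ reduces $V_j$.} By \eqref{rel} and the adjoint of (a), each $V_{i,s}^*$ commutes up to a nonzero scalar with $V_{j,t}$ and with $V_{j,t}^*$.

\item[(c)] {\it The subspaces $V_{i,\gamma}\cN_i$, $\gamma\in\FF_{n_i}^+$, are pairwise orthogonal.} Cancel the longest common prefix of two distinct words. Either the remaining words begin with different letters, or exactly one of them is empty. In the first case use $V_{i,s}^*V_{i,t}=0$, and in the second use $\cN_i\perp V_i\cK$.
\end{enumerate}

\begin{definition}\label{type}
Let $A\subset\{1,\ldots,k\}$. A subspace $\cM\subset \cK$ is of type $A$ if
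$$
\cM\subset\cN_i\ \text{ for } i\in A
\qquad\text{and}\qquad
V_j\cM=\cM\ \text{ for } j\in A^c.
$$
The closed span $\cL_A$ of all subspaces of type $A$ is called the $A$-wandering subspace of $V$.
\end{definition}

Both conditions pass to closed spans, so $\cL_A$ is the largest subspace of type $A$. If $V_j\cM=\cM$, then $V_{j,t}\cM\subset\cM$ and $V_{j,t}^*\cM=V_{j,t}^*(V_j\cM)=\cM$. Thus $\cM$ reduces $V_j$, and $V_j|_\cM$ is a Cuntz row isometry. In particular, the {\it $A$-wandering data}
$$
\cW_A(V):=\bigl(\cL_A,(V_j|_{\cL_A})_{j\in A^c}\bigr)
$$
is a unital representation of $\otimes_{j\in A^c}^\Lambda\cO_{n_j}$.

The following lemma is the key step.

\begin{lemma}\label{key}
Every nonzero subspace $\cR$ that reduces $V$ contains a nonzero subspace of type $A$, for some $A\subset\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
Among the sets $A$ for which $\cM:=\cR\cap\bigcap_{i\in A}\cN_i$ is nonzero, choose one that is maximal under inclusion. This is possible because $A=\emptyset$ gives $\cM=\cR$. Let $j\in A^c$. By (b), $\cM$ reduces $V_j$, and so
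$$
\cM\ominus V_j\cM=\bigcap_t\ker\bigl(V_{j,t}^*|_\cM\bigr)=\cM\cap\cN_j.
$$
The last space is zero by the maximality of $A$. Hence $V_j\cM=\cM$.
\end{proof}

For $A=\{i_1<\cdots<i_p\}$, let $\FF_A^+:=\prod_{i\in A}\FF_{n_i}^+$, and let $e\in\FF_A^+$ be the tuple of empty words. For $\alpha=(\alpha_i)_{i\in A}$ put $V_\alpha:=V_{i_1,\alpha_{i_1}}\cdots V_{i_p,\alpha_{i_p}}$. In particular, $\FF_\emptyset^+=\{e\}$ and $V_e=I$. For $i\in A$, the tuple $g_s^i\alpha$ is obtained from $\alpha$ by replacing $\alpha_i$ with $g_s^i\alpha_i$.

\begin{lemma}\label{orbit}
If $\cM$ is of type $A$, then the subspaces $V_\alpha\cM$, $\alpha\in\FF_A^+$, are pairwise orthogonal. Their sum $[\cM]_A:=\bigoplus_{\alpha}V_\alpha\cM$ reduces $V$, and $V_j[\cM]_A=[\cM]_A$ for $j\in A^c$.
\end{lemma}

\begin{proof}
By (a), the subspace $V_\alpha\cM$ does not change when the factors $V_{i,\alpha_i}$ are permuted. Moving the $i$th factor to the front and using (b), we get
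\begin{equation}\label{incl}
V_\alpha\cM\subset V_{i,\alpha_i}\cN_i,\qquad i\in A.
\end{equation}
Orthogonality now follows from (c).

Let $i\in A$. Then $V_{i,s}V_\alpha\cM=V_{g_s^i\alpha}\cM$. If $\alpha_i$ is empty, then $V_{i,s}^*V_\alpha\cM=\{0\}$ by \eqref{incl}. Otherwise $\alpha=g_t^i\beta$ for some $t$ and $\beta$, and $V_{i,s}^*V_\alpha\cM=\delta_{st}V_\beta\cM$. So $[\cM]_A$ reduces $V_i$.

Let $j\in A^c$. Then (a) gives $V_j(V_\alpha\cM)=V_\alpha(V_j\cM)=V_\alpha\cM$. Hence $V_j[\cM]_A=[\cM]_A$, and $[\cM]_A$ reduces $V_j$ as well.
\end{proof}

\begin{theorem}\label{wold}
Let $V$ be a $k$-tuple of doubly $\Lambda$-commuting row isometries on $\cK$, and set $\cK_A:=[\cL_A]_A$.
\begin{enumerate}
\item[(i)] The subspaces $\cK_A$ reduce $V$, and
$$
\cK=\bigoplus_{A\subset\{1,\ldots,k\}}\cK_A=\bigoplus_{A\subset\{1,\ldots,k\}}\ \bigoplus_{\alpha\in\FF_A^+}V_\alpha\cL_A.
$$
\item[(ii)] If $\cM_A$ is of type $A$ for each $A$, and the subspaces $[\cM_A]_A$ together span $\cK$, then $\cM_A=\cL_A$ for each $A$.
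\end{enumerate}
\end{theorem}

\begin{proof}
Each $\cK_A$ reduces $V$ by Lemma \ref{orbit}. Let $A\neq B$; by symmetry we may assume that there is $i\in A\setminus B$. Then $\cK_B=V_i\cK_B$ is orthogonal to $\cN_i$, hence to $\cL_A$. Since $\cK_B^\perp$ is invariant under $V$, it contains $\cK_A$.

The orthogonal complement of $\bigoplus_A\cK_A$ reduces $V$. Any subspace of type $A$ inside it also lies in $\cL_A\subset\cK_A$, and is therefore zero. By Lemma \ref{key} the complement is zero, which proves (i).

In (ii) we have $\cM_B\subset\cL_B$ for all $B$. By (i), the space $\cL_A\ominus\cM_A$ is then orthogonal to every $V_\beta\cM_B$ with $\beta\in\FF_B^+$ and $(B,\beta)\neq(A,e)$. It is also orthogonal to $\cM_A$, so it is zero.
\end{proof}

The next proposition is not used later. It shows that $\cL_A$ and $\cK_A$ are the subspaces of \cite[Theorems 1.7 and 1.9]{Po}, and it recovers the uniqueness assertions made there. The row $V_i$ is {\it pure} on a reducing subspace $\cR$ if $\cR=\bigoplus_\gamma V_{i,\gamma}(\cR\cap\cN_i)$. By (a), the operations $\cM\mapsto V_j\cM$ commute. For $m\in\ZZ_+^{A^c}$, let $V^m\cM$ be the result of applying the $j$th operation $m_j$ times for each $j\in A^c$.

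\begin{proposition}\label{compare}
Put $\cN_A:=\bigcap_{i\in A}\cN_i$, with $\cN_\emptyset:=\cK$.
\begin{enumerate}
\item[(i)] $\cL_A=\bigcap_{m\in\ZZ_+^{A^c}}V^m\cN_A$.
\item[(ii)] $\cL_A$ is the only subspace $\cM$ with $\cK_A=\bigoplus_{\alpha\in\FF_A^+}V_\alpha\cM$.
\item[(iii)] $\cK=\bigoplus_A\cK_A$ is the only orthogonal decomposition into reducing subspaces such that, on the summand indexed by $A$, the row $V_i$ is pure for $i\in A$ and Cuntz for $i\in A^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (b), the spaces $V^m\cN_A$ decrease as $m$ increases. Their intersection is thus unchanged by each $V_j$, $j\in A^c$, so it is of type $A$ and lies in $\cL_A$. Conversely, $\cL_A=V^m\cL_A\subset V^m\cN_A$ for all $m$. This gives (i).

In (ii), the spaces $V_i\cK_A$, $i\in A$, span $\bigoplus_{\alpha\neq e}V_\alpha\cM$. Hence $\cM=\cK_A\cap\cN_A$, which determines $\cM$.

The row $V_j$ is Cuntz on $\cK_A$ for $j\in A^c$, by Lemma \ref{orbit}. For $i\in A$, the sum of the $V_\alpha\cL_A$ with $\alpha_i$ empty lies in $\cK_A\cap\cN_i$ and generates $\cK_A$ under $V_i$, so $V_i$ is pure on $\cK_A$. If $\bigoplus_A\cK_A'$ is any decomposition as in (iii), then $\cN_i=\bigoplus_{A\ni i}(\cK_A'\cap\cN_i)$. Hence $\cK_i^{(s)}:=\bigoplus_\gamma V_{i,\gamma}\cN_i$ equals $\bigoplus_{A\ni i}\cK_A'$, and
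$$
\cK_A'=\bigcap_{i\in A}\cK_i^{(s)}\cap\bigcap_{j\in A^c}\bigl(\cK_j^{(s)}\bigr)^\perp
$$
is determined by $V$.
\end{proof}

\section{Standard $k$-tuples with prescribed wandering data}

In this section we read off the action of $V$ on $\cK_A$. We then check that the resulting formula defines a $k$-tuple of the required kind for arbitrary data.

Fix $A\subset\{1,\ldots,k\}$. Let $\prec$ be the total order on $\{1,\ldots,k\}$ that lists first $A$ and then $A^c$, each increasingly. For $j\neq i$ and $\gamma=g^i_{s_1}\cdots g^i_{s_m}$, put $\lambda_{j,i}(t,\gamma):=\prod_{r=1}^m\lambda_{j,i}(t,s_r)$. For $\alpha\in\FF_A^+$, put
$$
c_{j,t}(\alpha):=\prod_{i\in A,\ i\prec j}\lambda_{j,i}(t,\alpha_i).
$$
Empty products equal $1$. By (a), every $k$-tuple satisfying \eqref{rel} obeys
\begin{equation}\label{move}
V_{j,t}V_\alpha=
\begin{cases}
c_{j,t}(\alpha)\,V_{g_t^j\alpha}, & j\in A,\\
c_{j,t}(\alpha)\,V_\alpha V_{j,t}, & j\in A^c.
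\end{cases}
\end{equation}

Let $\cW=(\cL,(W_j)_{j\in A^c})$ be any unital representation of $\otimes_{j\in A^c}^\Lambda\cO_{n_j}$, and let $\{\chi_\alpha\}$ be the canonical basis of $\ell^2(\FF_A^+)$. The {\it standard $k$-tuple} $V^\cW$ acts on $\ell^2(\FF_A^+)\otimes\cL$ by
\begin{equation}\label{model}
V^\cW_{j,t}(\chi_\alpha\otimes h):=
\begin{cases}
c_{j,t}(\alpha)\,\chi_{g_t^j\alpha}\otimes h, & j\in A,\\
c_{j,t}(\alpha)\,\chi_\alpha\otimes W_{j,t}h, & j\in A^c.
\end{cases}
\end{equation}

\begin{theorem}\label{standard}
Let $A\subset\{1,\ldots,k\}$.
\begin{enumerate}
\item[(i)] For every $k$-tuple $V$ of doubly $\Lambda$-commuting row isometries, $V|_{\cK_A}$ is unitarily equivalent to $V^{\cW_A(V)}$.
\item[(ii)] For every $\cW$ as above, $V^\cW$ is a $k$-tuple of doubly $\Lambda$-commuting row isometries.
\item[(iii)] The subspace $\chi_e\otimes\cL$ is of type $A$ for $V^\cW$, the rows indexed by $A^c$ act on it as $\cW$, and $[\chi_e\otimes\cL]_A=\ell^2(\FF_A^+)\otimes\cL$.
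\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{orbit}, the map $\chi_\alpha\otimes h\mapsto V_\alpha h$ extends to a unitary from $\ell^2(\FF_A^+)\otimes\cL_A$ onto $\cK_A$. Comparing \eqref{move} with \eqref{model} gives (i).

For (ii), identify $\ell^2(\FF_A^+)\otimes\cL$ with $\bigl(\bigotimes_{i\in A}\ell^2(\FF_{n_i}^+)\bigr)\otimes\cL$. On $\ell^2(\FF_{n_i}^+)$ consider the shifts $L^i_s\chi_\gamma:=\chi_{g_s^i\gamma}$ and, for $j\neq i$, the diagonal unitaries $D^i_{j,t}\chi_\gamma:=\lambda_{j,i}(t,\gamma)\chi_\gamma$. Since $\lambda_{j,i}(t,g_s^i\gamma)=\overline{\lambda_{i,j}(s,t)}\,\lambda_{j,i}(t,\gamma)$, we have
\begin{equation}\label{LD}
(L_s^i)^*D^i_{j,t}=\overline{\lambda_{i,j}(s,t)}\,D^i_{j,t}(L_s^i)^*.
\end{equation}
Formula \eqref{model} says that $V^\cW_{j,t}$ is an elementary tensor. Its factor in position $i\in A$ is $D^i_{j,t}$ if $i\prec j$, is $L_t^j$ if $i=j$, and is $I$ if $j\prec i$. Its factor on $\cL$ is $I$ if $j\in A$, and $W_{j,t}$ otherwise. All the factors are isometries. For fixed $j$, the $L_t^j$ (respectively, the $W_{j,t}$) have pairwise orthogonal ranges. So $V_j^\cW$ is a row isometry.

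Now let $i\prec j$, and compare $(V^\cW_{i,s})^*V^\cW_{j,t}$ with $V^\cW_{j,t}(V^\cW_{i,s})^*$ factor by factor. Suppose first that $i\in A$. Before position $i$ both operators have diagonal factors, which commute. After position $i$ all factors of $V^\cW_{i,s}$ equal $I$. Position $i$ contributes $\overline{\lambda_{i,j}(s,t)}$, by \eqref{LD}. Suppose next that $i\in A^c$, so that $j\in A^c$ too. Then the factors in all positions of $A$ are diagonal, and the same constant comes from the relation between $W_{i,s}^*$ and $W_{j,t}$. This proves \eqref{rel} for $i\prec j$, and taking adjoints gives the case $j\prec i$.

Part (iii) is read off from \eqref{model}. For $i\in A$, the range of $V^\cW_{i,s}$ is orthogonal to $\chi_e\otimes\cL$. For $j\in A^c$, we have $V^\cW_{j,t}(\chi_e\otimes h)=\chi_e\otimes W_{j,t}h$, and $W_j\cL=\cL$. Finally, $V^\cW_\alpha(\chi_e\otimes\cL)=\chi_\alpha\otimes\cL$.
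\end{proof}

\section{Classification, irreducibility, and the universal $C^*$-algebra}

In this section we combine Theorems \ref{wold} and \ref{standard}. By a {\it list} we mean a family $(\cW_A)_{A\subset\{1,\ldots,k\}}$ in which $\cW_A$ is a unital representation of $\otimes_{j\in A^c}^\Lambda\cO_{n_j}$. Unitary equivalence and direct sums of lists are defined entry by entry.

\begin{theorem}\label{main}
The assignments
$$
V\mapsto\bigl(\cW_A(V)\bigr)_{A\subset\{1,\ldots,k\}}
\qquad\text{and}\qquad
(\cW_A)_{A\subset\{1,\ldots,k\}}\mapsto\bigoplus_{A\subset\{1,\ldots,k\}}V^{\cW_A}
$$
induce mutually inverse bijections between the unitary equivalence classes of $k$-tuples of doubly $\Lambda$-commuting row isometries and the unitary equivalence classes of lists. In particular, two $k$-tuples are unitarily equivalent exactly when their $A$-wandering data are unitarily equivalent for every $A$, and all $2^k$ data can be chosen freely.
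\end{theorem}

\begin{proof}
A unitary that intertwines two $k$-tuples matches their subspaces of type $A$. It therefore matches the largest ones, and restricts to an equivalence of the $A$-wandering data. In the other direction, $\bigoplus_AV^{\cW_A}$ satisfies \eqref{rel} by Theorem \ref{standard}(ii). If unitaries $u_A$ intertwine two lists, then $\bigoplus_A(I\otimes u_A)$ intertwines the corresponding sums, by \eqref{model}. So both maps are well defined on equivalence classes.

By Theorems \ref{wold}(i) and \ref{standard}(i), every $V$ is unitarily equivalent to $\bigoplus_AV^{\cW_A(V)}$.

Conversely, take a list $(\cW_A)$ and put $V:=\bigoplus_AV^{\cW_A}$. Let $\cM_A$ be the subspace of the summand $V^{\cW_A}$ described in Theorem \ref{standard}(iii). It is of type $A$ for $V$, and the spaces $[\cM_A]_A$ span the whole space. Theorem \ref{wold}(ii) gives $\cL_A=\cM_A$, so $\cW_A(V)$ is unitarily equivalent to $\cW_A$.
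\end{proof}

The description of the irreducible tuples in \cite[Theorem 3.3]{Po} is a formal consequence.

\begin{corollary}
A $k$-tuple of doubly $\Lambda$-commuting row isometries on a nonzero space is irreducible if and only if exactly one of its wandering data is nonzero and that representation is irreducible. The corresponding set $A$ and the class of $\cW_A(V)$ determine $V$ up to unitary equivalence.
\end{corollary}

\begin{proof}
By \eqref{model}, the second map in Theorem \ref{main} preserves direct sums, and it sends only the zero list to the zero space. Hence a tuple splits into two nonzero summands exactly when its list does. A nonzero list has no such splitting exactly when it has a single nonzero entry and that entry is irreducible.
\end{proof}

Let $S=(S_1,\ldots,S_k)$ be the standard $k$-tuple with $A=\{1,\ldots,k\}$ and $\cL=\CC$. The last corollary is obtained in \cite[Section 4]{Po} from Berezin transforms. We derive it from Theorem \ref{main} by a standard argument from amenability theory, namely Fell absorption followed by almost invariant vectors (compare \cite{N}).

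\begin{corollary}
Let $V$ be a $k$-tuple of doubly $\Lambda$-commuting row isometries. Then $\|p(V)\|\le\|p(S)\|$ for every noncommutative polynomial $p$ in the entries and their adjoints. Equality holds for all $p$ if $\bigcap_{i,s}\ker V_{i,s}^*\neq\{0\}$. In particular, $C^*(\{S_{i,s}\})$ is the universal $C^*$-algebra for the relations \eqref{rel}.
\end{corollary}

\begin{proof}
Let $U_1,\ldots,U_k$ be the coordinate shifts on $\ell^2(\ZZ_+^k)$. The operators $V'_{i,s}:=V_{i,s}\otimes U_i$ satisfy \eqref{rel}. If $V_j'\cM=\cM$, then $\cM$ lies in the range of $I\otimes U_j^m$ for every $m$, so $\cM=\{0\}$. Hence $\cW_A(V')$ vanishes unless $A=\{1,\ldots,k\}$. Thus $V'$ is unitarily equivalent to a multiple of $S$, and $\|p(V')\|\le\|p(S)\|$.

Let $\xi_N$ be the normalized indicator function of $\{0,\ldots,N-1\}^k$. Then
$$
\|U_i^*\xi_N-\xi_N\|\le\|\xi_N-U_i\xi_N\|=\sqrt{2/N}.
$$
So $\|w\xi_N-\xi_N\|\to0$ for each word $w$ in the $U_i$ and $U_i^*$. Treating each monomial of $p$ separately, we obtain
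$$
\|p(V')(h\otimes\xi_N)-p(V)h\otimes\xi_N\|\to0,\qquad h\in\cK.
$$
It follows that $\|p(V)h\|\le\|p(S)\|\,\|h\|$. Finally, $\bigcap_{i,s}\ker V_{i,s}^*=\cL_{\{1,\ldots,k\}}$. If this space is nonzero, then $V$ has a direct summand equivalent to $S$, which gives the reverse inequality.
\end{proof}

\end{document}
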